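\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\bd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\hd}{\dim_{\mathrm{hyp}}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Hyperbolic dimension and direct tracts]{Hyperbolic dimension of Julia sets of meromorphic maps with direct tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10, 37F35, 30D05, 30C85.}

\begin{abstract}
We show that the Julia set of a transcendental meromorphic map with a direct tract has hyperbolic dimension greater than $1$, provided the complement of the tract cannot be covered by discs $D(x_j,r_j)$ with $x_j\to\infty$ and $\sum r_j/|x_j|<\infty$. Nothing is assumed about the singular values. This answers a question of Waterman. We also show that the condition on the complement is the weakest possible.
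\end{abstract}

\maketitle

Let $f$ be a transcendental meromorphic map of the plane. A \emph{direct tract} of $f$ is an unbounded component $T$ of a set $\{z:|f(z)|>R\}$, $R>0$, which contains no poles (see \cite{BRS}). It is \emph{logarithmic} if $f:T\to\{w:|w|>R\}$ is a universal covering. Every transcendental entire map has direct tracts. We call a set \emph{thin} if it is covered by discs $D(x_j,r_j)$ with
\[
x_j\to\infty,\qquad \sum_j r_j/|x_j|<\infty.
\]
These are essentially the $\mathcal E$-sets of Hayman \cite{H}. The radii $r>1$ of the circles $|z|=r$ meeting a thin set form a set of finite logarithmic measure, so an unbounded connected set is never thin.

The \emph{hyperbolic dimension} $\hd J(f)$ of the Julia set is the supremum of the Hausdorff dimensions of compact invariant Cantor sets in $J(f)$ on which $|(f^k)'|>1$ for some $k$. It is a lower bound for the Hausdorff dimension of the set of points of $J(f)$ with bounded orbits.

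Our result is the following.

\begin{thm*}
\textup{(a)} If $f$ has a direct tract whose complement is not thin, then $\hd J(f)>1$. In particular, this holds if the tract has an unbounded boundary component.

\textup{(b)} The same conclusion holds, whether or not $f$ has a direct tract, if both $0$ and $\infty$ are asymptotic values of $f(z)/z$.

\textup{(c)} For every thin set $E$ there is a transcendental entire map $f$ with $\hd J(f)\le1$ which is bounded on $E$, so that $E$ lies in the complement of a direct tract of $f$.
\end{thm*}

\begin{cor*}
A set $E\subset\C$ has the property that $\hd J(f)>1$ for all transcendental entire maps $f$ bounded on $E$ if and only if $E$ is not thin.
\end{cor*}

For instance, a transcendental entire map has $\hd J(f)>1$ if it is bounded on a curve going to infinity, or merely if its minimum modulus is bounded on a set of infinite logarithmic measure. By the Borel--Cantelli lemma, a transcendental entire map with $\hd J(f)\le 1$ tends to infinity along almost every ray.

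Stallard \cite{S2} showed that the Julia set has Hausdorff dimension greater than $1$ for transcendental entire maps with a bounded singular set. Bergweiler, Rippon and Stallard \cite{BRS} extended this to maps with a logarithmic tract, and for such maps Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ} proved $\hd J(f)>1$. The number $1$ cannot be increased \cite{S1}, although Mayer \cite{M} gave better bounds for some H\"older tracts. For general direct tracts the inequality fails: Bergweiler \cite{Be} found entire maps whose bounded orbits form a set of arbitrarily small dimension, and Bishop \cite{Bi} found one whose Julia set has dimension $1$. Waterman \cite{W} asked whether the Julia set has dimension greater than $1$ whenever there is a direct tract with an unbounded boundary component. He proved this, already for the points with bounded orbits, when $T$ is simply connected and $f|_T$ has no singular values in a sequence of annuli $r_n/\lambda<|w|<\lambda r_n$, $r_n\to\infty$. Part (a) answers his question, and contains both his dimension estimate and the theorem of \cite{BKZ}.

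As in \cite{BKZ}, we show that the pressure at exponent $1$ is positive. Having no control of inverse branches, we estimate the sums $\sum_{f(z)=w}1/|f'(z)|$ by pushing forward one-forms. For rational maps, forms with two simple poles were used in this way by Gao and Xu \cite{GX}. Here the poles are spread over continua by means of Tolsa's theorem on analytic capacity \cite{T}, and the main difficulty is to confine the orbits to a compact set.

Throughout, $dA$ is the area measure, and $C,c$ denote positive constants which may change from line to line. We begin with a description of thin sets.

\begin{lem}\label{lem:thin}
A set is thin if and only if, apart from a bounded part, it is covered by pairwise disjoint closed smooth Jordan domains $\Delta_j\to\infty$ with $\sum_j\int_{\bd\Delta_j}|dz|/|z|<\infty$.
\end{lem}
\begin{proof}
Omit finitely many discs, so that $\sum r_j/|x_j|<1/10$. Each component of the union of the closed discs then consists of finitely many discs and does not surround $0$. Fill the holes of the components, keep the maximal sets so obtained, and enlarge them slightly. Conversely, a Jordan domain lies in a disc whose radius is its perimeter.
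\end{proof}

The next lemma produces the repellers. It is a local analogue of the comparison between tree pressure and hyperbolic pressure for rational maps \cite{PRS}, and uses the familiar device of hyperbolic times.

\begin{lem}\label{lem:growth}
Let $X\subset\C$ be a compact set without poles or critical points of $f$. Put
\[
X_n=\{z:z,f(z),\dots,f^n(z)\in X\},\qquad I_n=\int_{X_n}|(f^n)'|\,dA.
\]
If $\limsup I_n^{1/n}>1$, then $\hd J(f)>1$.
\end{lem}
\begin{proof}
Suppose $\hd J(f)\le1$ and fix $\lambda>1$. Call $m$ a \emph{record} of $z\in X_m$ if $|(f^m)'(z)|\lambda^{-m}\ge|(f^j)'(z)|\lambda^{-j}$ for $0\le j\le m$. For $w\in X$ let $H_m(w)$ be the set of $z\in X_m\cap f^{-m}(w)$ for which $m$ is a record. For such $z$ we have $|(f^j)'(f^{m-j}(z))|\ge\lambda^j$, $j\le m$. By the usual induction on $j$, there is $\delta>0$, independent of $z$ and $m$, such that the branch of $f^{-j}$ sending $w$ to $f^{m-j}(z)$ exists on $D(w,\delta)$ and has distortion at most $2$. The branches of $f^{-m}$ have disjoint images, so comparing areas gives
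\begin{equation}\label{eq:area}
\sum_{z\in H_m(w)}|(f^m)'(z)|^{-2}\le C.
\end{equation}

Call $z\in H_m(w)$ a \emph{loop} if $|z-w|<\delta/4$, and \emph{slow} if $|(f^m)'(z)|\le\lambda^m\max_X|f'|$. By \eqref{eq:area}, the sum of $|(f^m)'(z)|^{-1}$ over slow points is at most $C\lambda^m$. The sum over loops is at most $C$. For bounded $m$ this follows from \eqref{eq:area}. For large $m$ the corresponding branches $g$ map $D(w,\delta)$ onto disjoint subsets of $D(w,\delta/2)$. If the sum exceeded $2$, then $\sum_g\inf|g'|>1$, and by Bowen's formula (see \cite{PU}) the limit set $Y$ of this finite iterated function system would have dimension greater than $1$. This is impossible, since $\bigcup_{j<m}f^j(Y)$ is an invariant expanding Cantor set in $J(f)$.

Divide $X$ into $q$ cells of diameter less than $\delta/4$, and let $z\in H_n(w)$. Starting at time $0$, go to the last record at which the orbit of $z$ is in the current cell, then go to the next record, and repeat. This cuts the orbit into at most $q$ loops, possibly of length zero, separated by pieces between consecutive records. The latter pieces are slow. Summing over the possible lengths of the pieces, we get
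\[
\sum_{z\in H_n(w)}|(f^n)'(z)|^{-1}\le C(n+1)^{2q}\lambda^n.
\]
Integration in $w$ gives the same bound for the integral of $|(f^n)'|$ over the points with record $n$. Finally, if $m\le n$ is the last record of $z\in X_n$, then $|(f^n)'(z)|\le\lambda^{n-m}|(f^m)'(z)|$. Hence $I_n\le C(n+1)^{2q+1}\lambda^n$, and $\lambda>1$ was arbitrary.
\end{proof}

We now introduce the one-forms. Let $\tau(z)|dz|$ be a continuous metric on the sphere; that is, $\tau$ is positive and continuous, and $|z|^2\tau(z)$ has a positive finite limit at infinity. For a smooth function $U$ put
\[
\|U\|=\int|\db U|\,\tau\,dA,\qquad [U]=\int|U|\,\tau^2\,dA.
\]
These quantities do not depend on the conformal coordinate. Neither do $\int|\db u|\,dA$ and $\int|u|\tau\,dA$ for a form $u\,dz$. Near infinity we use the coordinate $1/z$. Let $\OO_N\subset\C$ be the open set where $f,\dots,f^N$ are finite and $(f^N)'\ne0$.

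\begin{lem}\label{lem:cut}
For all $N$ and $\eta>0$ there is $\chi\in C_c^\infty(\OO_N)$ such that $0\le\chi\le1$, $[1-\chi]<\eta$, and
$\|\chi U\|\le(1+\eta)\|U\|+\eta[U]$ for every smooth function $U$ on the sphere.
\end{lem}
\begin{proof}
It suffices to obtain the inequalities for a function $\chi$ vanishing near one given point, and to take a finite product. Indeed, we first remove $\infty$, then the finitely many poles and critical points of $f$ in the remaining support, then those of $f^2$, and so on.

Let the point be $0$, and choose $d$ so that $\tau$ is nearly constant on $D(0,d)$. On $D(0,d/2)$ the Cauchy--Pompeiu formula gives
\[
|U(z)|\le C(\|U\|+[U])+\frac1\pi\int_{D(0,d)}\frac{|\db U(\zeta)|}{|z-\zeta|}\,dA(\zeta).
\]
Take $\chi(z)=h(\log|z|)$, where $h$ increases from $0$ to $1$ on $[-2L,-L]$ and $h'\le2/L$. Then $\int|\db\chi|\,dA\to0$ as $L\to\infty$, and
\[
\frac1\pi\int\frac{|\db\chi(z)|}{|z-\zeta|}\,dA(z)
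=\int h'(s)\Big(\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|e^{i\theta}-\zeta e^{-s}|}\Big)ds\le1-\chi(\zeta)+\frac CL,
\]
because the inner mean differs from $\one_{\{s>\log|\zeta|\}}$ by a fixed integrable function of $s-\log|\zeta|$. Since $|\db(\chi U)|\le\chi|\db U|+|U||\db\chi|$, the lemma follows for large $L$.
\end{proof}

For a compactly supported complex measure $\sigma$, with total variation $|\sigma|$, let
\[
\CC\sigma(z)=\int\frac{d\sigma(\zeta)}{z-\zeta}.
\]
We identify a function $\varphi$ with the measure $\varphi\,dA$. Then $\db\CC\sigma=\pi\sigma$ and $\int|\CC\sigma|\tau\,dA\le C|\sigma|$, and $u=\CC(\db u/\pi)$ for $u\in C_c^\infty(\C)$. If $\supp u\subset\OO_1$, the push-forward of $u\,dz$ has coefficient
\[
f_*u(w)=\sum_{f(z)=w}\frac{u(z)}{f'(z)}.
\]
Writing $f_\#$ for the image of a measure, we have $\db(f_*u)=f_\#(\db u)$.

We write $U\to1$ if $U\in C_c^\infty(\OO_N)$ and $\|U\|+[U-1]\to0$. For $u\in C^\infty_c(\C)$ depending on $U$, we write $u\Rightarrow\sigma$ if $\db u/\pi\to\sigma$ in total variation as $U\to1$. This implies $\int|u-\CC\sigma|\tau\,dA\to0$. The preceding identities and the Leibniz rule give three rules.
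\begin{itemize}
\item[(R1)] If $\varphi\in C_c^\infty(\C)$ has integral zero, so that $|\CC\varphi|\le C\tau$, then $U\CC\varphi\Rightarrow\varphi$.
\item[(R2)] If $u\Rightarrow\sigma$, $\supp u\subset\OO_1$ and $\supp\sigma$ contains no poles, then $f_*u\Rightarrow f_\#\sigma$.
\item[(R3)] If $u\Rightarrow\sigma$, $h$ is smooth and bounded, and $\db h$ has compact support, then $hu\Rightarrow h\sigma+\CC\sigma\cdot\db h/\pi$.
\end{itemize}

Let $V$ be an open subset of the sphere. By a \emph{system over $V$} we mean smooth functions $\omega_1,\dots,\omega_N$ on $\OO_N$ with the following three properties. First, $\omega_n$ is holomorphic on $\OO_N\cap f^{-n}(V)$. Second,
\begin{equation}\label{eq:sub}
\sum_{n:\,f^n(z)\in V}|\omega_n(z)|\le\tau(z)\qquad\text{for }z\in\OO_N.
\end{equation}
Third, there is a holomorphic form $\beta\,dw$ on $V$ such that
\[
\int_V\Big|\sum_nf^n_*(\omega_nU)-\beta\Big|\,\tau\,dA\to0\qquad\text{as }U\to1.
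\]
The \emph{gain} of the system is $\inf_V|\beta|/\tau$. A system over $V$ is also a system over every open subset of $V$, and $N$ may be increased by adding zeros. For example, let $\varphi$ be as in (R1), with $|\CC\varphi|\le\tau$, and let $f(\supp\varphi)$ be a compact subset of $\C\setminus\overline V$. By (R1) and (R2), $\omega_1=\CC\varphi$ is a system over $V$ with
\begin{equation}\label{eq:one}
\beta(w)=\int\frac{\varphi(z)}{w-f(z)}\,dA(z).
\end{equation}

\begin{prop}\label{prop:main}
There is an absolute constant $\Lambda$ with the following property. Let $b\ge16a>0$ and
\[
V_1=\{|w|<4a\},\quad V_2=\{a<|w|<b\},\quad V_3=\{|w|>b/4\}\cup\{\infty\}.
\]
If, for some metric $\tau$, there is a system with gain at least $\Lambda$ over each $V_i$, then $\hd J(f)>1$.
\end{prop}
\begin{proof}
Denote the systems by $(\omega_{i,n})_{n\le N}$ and their limits by $\beta_i$. Rescaling a fixed radial function, we obtain a smooth partition of unity $\psi_i\in C_c^\infty(V_i)$ on the sphere which varies only on $2a\le|w|\le3a$ and $b/3\le|w|\le b/2$. On $V_3$ we use the coordinate $1/w$ throughout. By scale invariance,
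\begin{equation}\label{eq:psi}
\sup_\zeta\int\frac{|\db\psi_i(w)|}{|w-\zeta|}\,dA(w)\le C_0
\end{equation}
with an absolute constant $C_0$. Put $\Lambda=24(1+C_0)$. For a small $\varepsilon>0$ let
\[
\UU=\{U\in C_c^\infty(\OO_N):\|U\|\le\varepsilon,\ [U-1]\le\sqrt\varepsilon\}.
\]

Take $U\in\UU$ and let $t_i=\sum_nf^n_*(\omega_{i,n}U)$. The first two properties of a system give $\int_{V_i}|\db t_i|\,dA\le\|U\|\le\varepsilon$. Put $e_i=\CC(\one_{V_i}\db t_i/\pi)$. Then $\tilde\beta_i=t_i-e_i$ is holomorphic on $V_i$, and it tends to $\beta_i$ in $L^1(V_i)$ as $\varepsilon\to0$, uniformly in $U$. So for small $\varepsilon$ we have $|\tilde\beta_i|\ge\Lambda\tau/2$ on $\supp\psi_i$. The function
\[
W=\sum_i\psi_i\frac{t_i}{\tilde\beta_i}=1+\sum_i\psi_i\frac{e_i}{\tilde\beta_i}
\]
is smooth on the sphere and satisfies $[W-1]\le C\varepsilon$. By \eqref{eq:psi},
\[
\|W\|\le\frac2\Lambda\sum_i\int\big(\psi_i|\db t_i|+|e_i||\db\psi_i|\big)\,dA\le\frac{6(1+C_0)}\Lambda\,\varepsilon=\frac\varepsilon4.
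\]
Fix a small $\varepsilon$, and then take $\chi$ from Lemma~\ref{lem:cut} with $\eta$ much smaller than $\varepsilon$. Then $\chi\in\UU$, and $U\mapsto\chi W$ maps $\UU$ into itself. Let $U_0=\chi,U_1,U_2,\dots$ be the orbit of $\chi$ under this map. We have
\[
|U_{k+1}(w)|\tau(w)\le\frac6\Lambda\,\chi(w)\sum_{n\le N}\ \sum_{f^n(z)=w}\frac{p_n(z)|U_k(z)|\tau(z)}{|(f^n)'(z)|},
\qquad p_n(z)=\sum_{i:\,f^n(z)\in V_i}\frac{|\omega_{i,n}(z)|}{3\tau(z)},
\]
where we set $p_n=0$ off $\supp\chi$. By \eqref{eq:sub}, $\sum_np_n\le1$. Hence, for each $z$, the sum of the products $p_{n_1}(z)p_{n_2}(f^{n_1}(z))\cdots$ over all $(n_1,\dots,n_k)$ is at most $1$. All orbits involved stay in the compact set $X=\bigcup_{j<N}f^j(\supp\chi)$, which contains no poles or critical points. Iterating the inequality and integrating in $w$, we obtain
\[
\int|U_k|\tau\,dA\le(6/\Lambda)^k\max\tau\sum_{m=k}^{kN}I_m.
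\]
The left side is bounded away from zero, since $[U_k-1]\le\sqrt\varepsilon$. As $\Lambda>6$, Lemma~\ref{lem:growth} applies.
\end{proof}

To build systems we use analytic capacity $\gamma$. The capacity of a continuum is at least a quarter of its diameter. Tolsa \cite{T} proved that, with absolute constants, $\gamma(B\cup B')\le C(\gamma(B)+\gamma(B'))$ for compact sets $B,B'$, and that every compact set $B$ carries a positive measure of mass at least $c\gamma(B)$ whose Cauchy transform has $L^\infty(\C)$ norm at most $1$. Let $\gamma(B)>0$. Normalizing and mollifying, we get a smooth probability density $\varphi$, supported arbitrarily close to $B$, with $|\CC\varphi|\le C/\gamma(B)$. We call it a \emph{density on $B$}. If $\varphi,\varphi'$ are densities on two subsets of $D(x,Cr)$ of capacity at least $cr$, then $\varphi-\varphi'$ has integral zero, and so
\begin{equation}\label{eq:dipole}
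|\CC(\varphi-\varphi')(z)|\le\frac{Cr}{(r+|z-x|)^2}\qquad\text{for }z\in\C.
\end{equation}

We first prove part (b), which needs only one iterate.

\begin{proof}[Proof of part \textup{(b)}]
Fix a large integer $m$, and put $b=2^ma$ and $\tau=\min(1/a,1/|z|,b/|z|^2)$. If $a$ is large, each annulus $2^ja\le|z|\le2^{j+1}a$, $0\le j<m$, is crossed by a path $B_j^-$ on which $|f|<a/100$, and by a path $B_j^+$ on which $100b<|f|<\infty$. For $s=100a$ and $s=b/100$ it is also crossed by a continuum on which $|f|=s$. Otherwise some Jordan curve separating its boundary circles would avoid $\{|f|=s\}$, although it meets both paths. By semiadditivity, this continuum has a compact subset $B_j(s)$ of capacity at least $c2^ja$ on which $\arg f$ lies in an interval of length $\pi/4$.

For $V_1$, $V_2$, $V_3$ take densities $\varphi_j,\varphi_j'$ on the pairs
\[
(B_j(100a),B_j^+),\qquad (B_j^-,B_j^+),\qquad (B_j(b/100),B_j^-),
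\]
respectively, and let $\beta_j(w)=\int(\varphi_j-\varphi_j')/(w-f)\,dA$. For a suitable constant $\theta_j$ of modulus $1$, the function
\[
100a\,\theta_j\beta_j(w),\qquad w\,\theta_j\beta_j(w),\qquad 100b^{-1}w^2\,\theta_j\beta_j(w),
\]
respectively, has real part at least $1/2$ on $V_i$. Indeed, $\varphi_j$ contributes at least $\cos(\pi/8)-1/20$, and $\varphi'_j$ at most $1/10$ in modulus. (For $V_3$, first subtract $1/w$ from the kernel $1/(w-f)$.) Let $\varphi=\sum_j\theta_j(\varphi_j-\varphi_j')$. By \eqref{eq:dipole}, $|\CC\varphi|\le C\tau$ with an absolute constant $C$. By \eqref{eq:one}, $\CC\varphi/C$ is a system over $V_i$ with gain at least $m/(200C)$. For large $m$, Proposition~\ref{prop:main} applies.
\end{proof}

In part (a) the complement of the tract may be very sparse, and we have to reach its pieces by different iterates. Let $T$ be a direct tract with $|f|=R$ on $\bd T$, and assume that $\C\setminus T$ is not thin. The function $v$ equal to $\log(|f|/R)$ on $T$ and to $0$ elsewhere is subharmonic. Let $M(r)=|f(z_r)|$ be the maximum of $|f|$ on $T\cap\{|z|=r\}$, and let $\alpha(r)=d\log M(r)/d\log r$. We use the following results of \cite[Theorems 2.1--2.3, 3.3 and Lemma 6.10]{BRS}.
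\begin{itemize}
\item[(T1)] Both $\log M(r)/\log r$ and $\alpha(r)$ tend to infinity.
\item[(T2)] There is $C\ge1$ such that, as $r\to\infty$ outside a set $F$ of finite logarithmic measure, the closed disc $\overline D(z_r,Cr/\alpha(r))$ lies in $T$ and its image covers $\{M(r)/4\le|w|\le4M(r)\}$. Moreover, $|f'(z_r)|\sim\alpha(r)M(r)/r$ and $\alpha(r)\le(\log M(r))^2$.
\item[(T3)] For large $\rho$, all components of the set $\{z\in T:f^n(z)\in T\text{ and }|f^n(z)|\ge M^n(\rho)\text{ for }n\ge1\}$ are unbounded.
\end{itemize}

\begin{lem}\label{lem:fast}
For every large $s$ there is a continuum $B(s)\subset\{s\le|z|\le2s\}$ of diameter at least $s$ such that $f^n(z)\in T$ and $M^n(s/4)\le|f^n(z)|\le M^n(2s)$ for $z\in B(s)$, $n\ge0$.
\end{lem}
\begin{proof}
We use Eremenko's argument, as in \cite{BRS}. Put $\rho=s/4$, and choose $r_0\in[2\rho,3\rho]\setminus F$ and $r_{n+1}\in[2M(r_n),3M(r_n)]\setminus F$. The image of the disc in (T2) for $r_n$ covers the disc for $r_{n+1}$, so some orbit visits these discs in turn. As $r_n\ge2M^n(\rho)$, the closed set in (T3) meets $\{|z|<s\}$. Hence it contains a continuum crossing the annulus. The upper bound holds since $M$ increases.
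\end{proof}

The next lemma is the only place where the assumption on $\C\setminus T$ is used.

\begin{lem}\label{lem:Phi}
Let $K\ge2R$. For all large $k$ there are numbers $s_k\ge0$ with $\sum s_k=\infty$, and smooth functions $\Phi_k$ with compact support in $\{z\in T:2^{k-1}<|z|<2^{k+2},\ |f(z)|>K/2\}$, such that
\[
\int|\Phi_k|\,dA\le2s_k,\qquad|\CC\Phi_k(z)|\le\frac{C2^k}{(2^k+|z|)^2},\qquad
\Re\int\frac{K\Phi_k}{w-f}\,dA\ge\frac{s_k}2
\]
for $z\in\C$ and $|w|\le K/100$. The constant $C$ does not depend on $k$.
\end{lem}
\begin{proof}
Let $L=\{z\in T:|f(z)|=K\}$. This set is not thin. Otherwise, by Lemma~\ref{lem:thin}, $L$ would miss a connected set which has thin complement and contains arbitrarily large circles about $0$. On that set $v>\log(K/R)$, so $\C\setminus T$ would be thin.

Take $x\in L$ with $|x|$ large and let $d=\dist(x,\bd T)$. We claim that $v>v(x)+\log100$ somewhere in $D(x,C_1d)$, where $C_1$ depends only on $K/R$. Let $H$ be a component of $\C\setminus T$ at distance $d$ from $x$, and let $C_2$ be large. If $H\not\subset D(x,C_2d)$, Beurling's projection theorem gives $v(x)\le CC_2^{-1/2}\max_{\overline D(x,C_2d)}v$, which suffices. Otherwise we use that the Riesz measure of $v$ is $|d\arg f|/2\pi$ on $\bd T$. As $\arg f$ is strictly monotone along the closed curve $\bd H$, this measure gives $D(x,C_2d)$ mass at least $1$. By Jensen's formula, the mean of $v$ on $\bd D(x,200C_2d)$ is at least $v(x)+\log200$. This proves the claim.

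Put $r(x)=\min(d,|x|/(4C_1))$. There is a path of diameter at least $r(x)$ in
\[
T\cap D(x,Cr(x))\cap\{|x|/2<|z|<2|x|\}
\]
on which $|f|>100K$. Indeed, all components of $\{v>v(x)+\log100\}$ are unbounded. We start the path at the point given by the claim if $r(x)=d$, and at $z_{|x|}$ otherwise. On the other hand, Harnack's inequality for $v$ gives $|f-f(x)|<K/100$ on $\overline D(x,cr(x))$. Let $\varphi_x$ be a density on this disc and $\varphi_x'$ a density on the path. Then, for $|w|\le K/100$,
\begin{equation}\label{eq:local}
\Re\int\frac{f(x)}{f-w}(\varphi_x-\varphi_x')\,dA\ge\frac12,\qquad
|\CC(\varphi_x-\varphi_x')(z)|\le Cq(x,z),
\end{equation}
where $q(x,z)=r(x)/(r(x)+|z-x|)^2$.

Let $\ell_k$ be the one-dimensional Hausdorff content of the compact set $L_k=L\cap\{2^k\le|z|\le2^{k+1}\}$. Since $L$ is not thin, $\sum2^{-k}\ell_k=\infty$. If $\ell_k=0$, put $s_k=0$ and $\Phi_k=0$. Otherwise Frostman's lemma gives a measure $\mu$ on $L_k$ of mass at least $c\ell_k$, with $\mu(D(z,t))\le t$ for all discs. Then $\int q(x,z)\,d\mu(z)\le C_3$ for all $x\in L_k$, with $C_3$ absolute. By Fubini's theorem, the compact set
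\[
L_k'=\Big\{z\in L_k:\int q(x,z)\,d\mu(x)\le2C_3\Big\}
\]
carries at least half of $\mu$. If $z\in\C$ and $z'$ is a nearest point of $L_k'$, then $|z'-x|\le2|z-x|$ for $x\in L'_k$. Hence $\int_{L_k'}q(x,z)\,d\mu(x)\le8C_3$ for all $z\in\C$. Divide $L_k'$ into finitely many sets of diameter less than $\min_{L_k}r/10$, with masses $\mu_j$, and choose a point $x_j$ in each. Since $r$ is $1$-Lipschitz, $\sum_j\mu_jq(x_j,z)\le C$. For $|z|>2^{k+3}$ this sum is also at most $C4^k/|z|^2$. By \eqref{eq:local}, the lemma holds with
\[
s_k=2^{-k}\mu(L_k'),\qquad\Phi_k=-2^{-k}\sum_j\mu_j\frac{f(x_j)}K(\varphi_{x_j}-\varphi'_{x_j}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \textup{(a)}]
We apply Proposition~\ref{prop:main} with $\tau=1/(1+|z|^2)$, starting with $V_3$. Take a large $r\notin F$, and put $x=z_r$ and $\delta=r/\alpha(r)$. Let $\eta$ be a fixed smooth radial probability density, rescaled to $D(x,\delta)$, and let $\varphi=\delta^2\,\bd\eta/\bd z$. Then $|\CC\varphi(z)|\le C\delta^2/(\delta+|z-x|)^2\le Cr^2\tau(z)$. For large $|w|$, integration by parts gives
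\[
\int\frac{\varphi}{w-f}\,dA=-\frac{\delta^2f'(x)}{(w-f(x))^2}.
\]
By \eqref{eq:one} and (T2), we get a system over a neighbourhood of $\infty$ with gain at least $cM(r)/(r\alpha(r))$. By (T1) and (T2), this exceeds $\Lambda$ for large $r$. Fix $b$ so that $V_3$ lies in this neighbourhood, and put $a=b/16$. It remains to find a system with gain at least $\Lambda$ over $V=D(0,b)$, which contains $V_1$ and $V_2$.

Apply Lemma~\ref{lem:Phi} with $K=\max(100b,2R)$. Fix a large $R_0$, such that $M(r)\ge r^{10}$ for $r\ge R_0$, and put $R_n=M^n(R_0)$. Next fix a large $J$, and let $N>J$. The constants below do not depend on $N$. All densities are supported so close to their continua that their supports stay in $T$ for $N$ iterates and satisfy the strict inequalities below for $n\le N$.

Let $\nu$ and $\nu'$ be densities on $B(5R_0)$ and $B(5R_4)$, and put $\sigma_0=\nu-\nu'$. Then $|\CC\sigma_0|\le C\tau$ and
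\begin{equation}\label{eq:nu}
R_n<|f^n|<R_{n+1}\ \text{ on }\supp\nu,\qquad|f^n|>R_{n+4}\ \text{ on }\supp\nu'.
\end{equation}
Thus the $n$-th push-forward of $\CC\sigma_0\,dz$ is close to $dz/z$ between the radii $R_{n+2}$ and $R_{n+3}$. Accordingly, let
\[
\Psi_n=\sum_{R_{n+2}\le2^k<R_{n+3}}\Phi_k,\qquad m_n(z)=z\,\CC\Psi_n(z).
\]
By Lemma~\ref{lem:Phi}, $|m_n|\le C$.

To obtain \eqref{eq:sub}, we need factors which damp the orbits that visit $V$ repeatedly. For $j\ge J$, let $\kappa_j$ be the average of densities on the $j^2$ continua $B(2^l)$, $j^3<l\le j^3+j^2$, and put $h_j(z)=z\,\CC\kappa_j(z)$. A density $\varphi$ on $B(2^l)$ satisfies
\[
\big|z\,\CC\varphi(z)-\one_{\{|z|>2^l\}}\big|\le C\min(|z|/2^l,2^l/|z|).
\]
Summing over $l$, we get, for large $J$,
\begin{equation}\label{eq:h}
|h_j|\le1+C/j^2\ \text{ on }\C,\qquad|h_j|\le1/2\ \text{ on }V.
\end{equation}
Since $R_j>2^{3j^3}$, Lemma~\ref{lem:fast} gives
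\begin{equation}\label{eq:kappa}
|z|<2^{2j^3},\qquad2^{3(j+n)^3}<|f^n(z)|<R_{j+n}\qquad\text{for }z\in\supp\kappa_j,\ n\ge1.
\end{equation}
For $j<J$ put $h_j=1$ and $\kappa_j=0$. Define
\[
\omega_{n+1}=\CC\sigma_0\cdot(m_n\circ f^n)\cdot\prod_{j=1}^nh_j\circ f^j\qquad\text{for }J\le n<N,
\]
and let the other $\omega_n$ be zero.

If $f^{n+1}(z)\in V$, then $z\notin\supp\sigma_0$, $f^n(z)\notin\supp\Psi_n$, and $f^j(z)\notin\supp\kappa_j$ for $j\le n$. So $\omega_{n+1}$ is holomorphic near $z$. Let $n_1<n_2<\cdots$ be all $n\in[J,N)$ with $f^{n+1}(z)\in V$. The product defining $\omega_{n_i+1}(z)$ contains the $i-1$ factors with $j=n_1+1,\dots,n_{i-1}+1$, each of modulus at most $1/2$. By \eqref{eq:h}, $|\omega_{n_i+1}(z)|\le C2^{-i}\tau(z)$. Hence \eqref{eq:sub} holds after division by a constant independent of $N$.

It remains to compute the limit. Put
\[
\tilde\sigma_j=f_\#\sigma_{j-1},\qquad\sigma_j=h_j\tilde\sigma_j+z\,\kappa_j\,\CC\tilde\sigma_j.
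\]
By (R1)--(R3), $f^{n+1}_*(\omega_{n+1}U)$ converges on $V$, as $U\to1$, to the holomorphic function
\begin{equation}\label{eq:limit}
\int\frac{z\,\CC\sigma_n(z)\,\Psi_n(z)}{w-f(z)}\,dA(z)+\int\frac{m_n(z)\,d\sigma_n(z)}{w-f(z)}.
\end{equation}
By \eqref{eq:nu} and \eqref{eq:kappa}, $\tilde\sigma_j$ is supported in $\{|z|>2^{3j^3}\}$. There $|h_j-1|\le2\cdot2^{-j^3}$, while $|z\,\CC\tilde\sigma_j|\le2\cdot2^{-j^3}|\tilde\sigma_j|$ on $\supp\kappa_j$. Hence $|\sigma_j-\tilde\sigma_j|\le4\cdot2^{-j^3}|\sigma_{j-1}|$ for $j\ge J$. For large $J$ it follows that
\[
|\sigma_n-f^n_\#(\nu-\nu')|\le10^{-3}.
\]
The support of $\sigma_n$ lies in $\{|z|<R_{n+1}\}\cup\{|z|>R_{n+4}\}$, and that of $\Psi_n$ lies in $\{R_{n+2}/2<|z|<4R_{n+3}\}$. As $R_0$ is large, \eqref{eq:nu} now gives $|z\,\CC\sigma_n(z)-1|\le1/100$ on $\supp\Psi_n$. By Lemma~\ref{lem:Phi}, the first integral in \eqref{eq:limit} has real part at least $\sum s_k/(4K)$, the sum being over $R_{n+2}\le2^k<R_{n+3}$. The second has modulus at most $C2^{-n^3}$. Since $\tau\le1$, the gain of our system is at least
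\[
c\sum_{R_{J+2}\le2^k<R_{N+2}}s_k-C,
\]
which exceeds $\Lambda$ for large $N$.
\end{proof}

We turn to part (c). Let $E$ be thin and take the domains $\Delta_j$ from Lemma~\ref{lem:thin}. After adding small discs and omitting finitely many domains, we may assume that there are infinitely many of them, that they lie in $\{|z|>120\}$, and that $\Gamma=\bigcup\bd\Delta_j$ satisfies $\int_\Gamma|dw|/|w|<1/2$. Choose increasing radii $r_k\to\infty$, beginning with $r_0=1$, $r_1=5$, $r_2=6$, $r_3=100$, so that the boundaries of the discs $D_k=D(0,r_k)$ miss all $\Delta_j$. Put
\[
\Gamma_k=\Gamma\setminus D_k,\qquad\Theta(y)=\int_\Gamma\frac{|dw|}{|w-y|}.
\]
The mean of $\Theta$ over $t/2<|y|<t$ is at most $C\int_\Gamma|dw|/\max(|w|,t)$, which tends to $0$ as $t\to\infty$. So for every large $t$ we can choose a \emph{good radius} $S\in(t/2,t)$: the circle $|y|=S$ misses $\Gamma$ and all $\bd D_k$, and the mean of $\Theta$ over it tends to $0$ as $t\to\infty$.

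The map will be a limit of maps $f_k$, each equipped with sets $\Omega_k$, $Z_k$ and a function $\rho_k$ as follows.
\begin{itemize}
\item[(i)] $\Omega_k$ is a smooth Jordan domain with $\overline D_{k-1}\subset\Omega_k\Subset D_k$, containing all $\Delta_j\subset D_k$. The map $f_k$ is non-constant and holomorphic near $\overline\Omega_k$, and $|f_k|<1$ on these $\Delta_j$. On $\bd\Omega_k$ we have $|f_k|=S_k$, where $S_k>r_{k+1}$ and the circle $|w|=S_k$ misses $\Gamma$.
\item[(ii)] $Z_k$ is a finite union of open discs with disjoint closures, containing $0$ and the critical values of $f_k|_{\overline\Omega_k}$. Its closure misses $\bd\Omega_k$, $\Gamma_k$ and $\bd D_l$ for $l>k$, and $f_k(\overline Z_k\cap\Omega_k)\subset Z_k$.
\item[(iii)] $\rho_k$ is positive and continuous on $\overline\Omega_k\setminus Z_k$, and the functions
\[
G_k(w)=\frac1{|w|}+\sum_{z\in\Omega_k,\,f_k(z)=w}\frac{\rho_k(z)}{|f_k'(z)|},\qquad
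F_k(w)=\frac1{2\pi}\int_{\bd\Omega_k}\frac{\rho_k(z)\,|dz|}{|w-f_k(z)|}
\]
satisfy $G_k<\rho_k$ on $\overline\Omega_k\setminus Z_k$ and
\[
\delta_k+\frac1{2\pi}\int_{\Gamma_k}(G_k+F_k)\,|dw|<1,\qquad\text{where }\delta_k=\max_{\overline D_{k+1}}|w|F_k(w).
\]
\end{itemize}
For $k=1$ take $\Omega_1=D(1,3)$, $f_1(z)=20(z-1)$, $Z_1=D(0,1/40)\cup D(-20,1)$ and $\rho_1=2/|z|$. Then $G_1=1/|w|+2/|w+20|<\rho_1$ on $\overline\Omega_1\setminus Z_1$, $\delta_1\le1/3$, and $G_1+F_1\le7/|w|$ on $\Gamma$. So (i)--(iii) hold.

\begin{prop}\label{prop:step}
Given data satisfying \textup{(i)--(iii)} for $k$, there are such data for $k+1$, with $f_{k+1}$ arbitrarily close to $f_k$ on $\overline\Omega_k$.
\end{prop}
\begin{proof}
Write $D=D_{k+1}$ and $Y=\overline D\setminus Z_k$. The function $G_k$ is continuous on $Y$. Extend $\rho_k$ continuously to $Y$, keeping $\rho_k>G_k$, and so close to $G_k$ on $\Gamma_k\cap D$ that
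\[
t=\frac1{2\pi}\int_{\Gamma_k\cap D}\rho_k\,|dw|,\qquad s=\frac1{2\pi}\int_{\Gamma_{k+1}}(G_k+F_k)\,|dw|
\]
satisfy $\delta_k+t+s<1$. Choose $\kappa$ with $\kappa(1-t-\delta_k)>1>\kappa s$, and put $\rho=\kappa\rho_k$.

Let $A$ be the union of $\overline\Omega_k$, the domains $\Delta_j\subset D\setminus D_k$, and the closures of those discs of $Z_k$ which lie in $D$ outside these sets. These closed Jordan domains are pairwise disjoint. Define $p$ near $A$ to be $f_k$, $0$ and $y$ on the three kinds of pieces, respectively, where $y$ is a distant point to be chosen. For $w\in Y\cup\Gamma_{k+1}$ let
\begin{equation}\label{eq:H}
H(w)=\frac1{|w|}+\sum_{z\in A,\,p(z)=w}\frac{\rho(z)}{|p'(z)|}+\frac1{2\pi}\int_{\bd A}\frac{\rho(z)\,|dz|}{|w-p(z)|}.
\end{equation}
Then $H=\kappa(G_k+F_k)+(1-\kappa+\kappa t)/|w|+C/|w-y|$, with $C\ge0$ independent of $y$. Take $y$ on a circle of large good radius, with $\Theta(y)$ small. By the choice of $\kappa$,
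\begin{equation}\label{eq:ineq}
H<\rho\ \text{ on }Y,\qquad\frac1{2\pi}\int_{\Gamma_{k+1}}H\,|dw|<1.
\end{equation}
Let $Z'$ be the union of $Z_k$ and a small disc about $y$.

By Runge's theorem, choose a polynomial $P$ close to $p$ on a neighbourhood of $A$. Next, as in Hilbert's lemniscate theorem, choose a constant multiple $Q$ of a finite Blaschke product of $D$ such that $A'=\{z\in D:|Q(z)|\le1\}$ contains $A$ in its interior, and $\bd A'$ is a regular level set $C^1$-close to $\bd A$. To find $Q$, write the harmonic measure of $\bd A$ in $D\setminus A$ as the Green potential of a measure on $\bd A$, take a level close to $1$, and approximate the measure by equal atoms, which become the zeros of $Q$. Let $\tilde H$ be defined by \eqref{eq:H} with $P,A'$ in place of $p,A$. As the approximations improve, $\tilde H\to H$ uniformly on compact subsets of $Y\cup\Gamma_{k+1}$, and $\tilde H\le C/|w|$ for large $|w|$. So we can fix $P$ and $Q$ such that $\tilde H$ satisfies \eqref{eq:ineq}.

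We shall take $f_{k+1}=g$, where
\[
g=P+\lambda Q^n,\qquad1<|\lambda|<2,
\]
and $n$ is large. Then $g$ is close to $p$ on $A$. In particular, $|g|<1$ on all $\Delta_j\subset D$, and $g(\overline Z_k\cap D)\subset Z'$. Put
\[
G(w)=\frac1{|w|}+\sum_{z\in\overline D,\,g(z)=w}\frac{\rho(z)}{|g'(z)|}.
\]
Let $w$ lie in a compact subset of $Y\cup\Gamma_{k+1}$. For large $n$, the solutions of $g(z)=w$ are simple and of two kinds. Some converge to the solutions of $P(z)=w$ in $A'$. The others approach $\bd A'$, where the equation reads $n\log Q=\log((w-P)/\lambda)$ modulo $2\pi i$. They are spaced along $\bd A'$ at distances asymptotic to $2\pi/(n|Q'|)$, and $|g'|\sim n|Q'||w-P|$ at them. So their contribution is a Riemann sum for the integral in $\tilde H$. Thus $G\to\tilde H$ as $n\to\infty$, uniformly in $\lambda$ and in such $w$.

For $|w|>2\max_{\overline D}|P|+4$ we average over $\lambda$ instead. Substitute $\lambda=(w-P(z))/Q(z)^n$, whose derivative in $z$ is $-g'(z)/Q(z)^n$. This gives
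\[
\int_{1<|\lambda|<2}\sum_{z\in\overline D,\,g(z)=w}\frac{dA(\lambda)}{|g'(z)|}
\le\int_{D\cap\{|w|/4\le|Q|^n\le2|w|\}}\Big(\frac{|P'|}{|Q|^{2n}}+\frac{2n|Q'|}{|Q|^{n+1}}\Big)dA\le\frac C{|w|}.
\]
The last step uses the coarea formula and the uniform bound for the lengths of the level curves of $|Q|$ in $D$, which are algebraic of bounded degree. The constant does not depend on $n$. As $\int_\Gamma|dw|/|w|<\infty$, a sufficiently distant part of $\Gamma$, chosen independently of $n$, contributes arbitrarily little to $\int G\,|dw|$ for at least half of the values of $\lambda$. Hence, for each large $n$, the function $G$ satisfies \eqref{eq:ineq} for a set of $\lambda$ of positive area.

Consider the critical values of $g|_{\overline D}$. None lies in $Y$. Those attained at zeros of $Q$ are critical values of $P|_{A'}$, so they lie in $Z'$. The others are algebraic functions of $\lambda$ with derivative $Q(z)^n\ne0$, where $z$ is the critical point. So for almost every $\lambda$ they avoid $\Gamma$, $\bd Z'$ and all $\bd D_l$. Choose $\lambda$ with this property too, and form $Z_{k+1}$ by adding to $Z'$ small discs about the critical values outside $Z'$.

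Finally, let $q>1$ be the value of $|Q|$ on $\bd D$. Take a good radius $S_{k+1}\in(q^n/4,q^n/2)$, and put $\Omega_{k+1}=\{z\in D:|g(z)|<S_{k+1}\}$ and $\rho_{k+1}=\rho$. The set $\bd\Omega_{k+1}$ lies within $O(1/n)$ of $\bd D$, where both $\Re(zg'/g)$ and $|zg'/g|$ are comparable to $n$. So it is a smooth Jordan curve on which $|g'|\ge cnS_{k+1}$, and it covers the circle $|w|=S_{k+1}$ at most $Cn$ times. Consequently, $\int_\Gamma F_{k+1}\,|dw|$ is at most $C$ times the mean of $\Theta$ over that circle. This and $\delta_{k+1}$ tend to $0$ as $n\to\infty$. Since $G_{k+1}\le G$, and $G$ satisfies \eqref{eq:ineq} with a margin independent of $n$, conditions (i)--(iii) hold for large $n$.
\end{proof}

\begin{proof}[Proof of part \textup{(c)}]
By Rouch\'e's theorem, every holomorphic map $f$ close enough to $f_k$ on $\overline\Omega_k$ is non-constant and satisfies $|f|<1$ on all $\Delta_j\subset D_k$, $f(\overline Z_k\cap\Omega_k)\subset Z_k$, and
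\begin{equation}\label{eq:super}
\sum_{z\in\Omega_k,\,f(z)=w}\frac{\rho_k(z)}{|f'(z)|}\le\rho_k(w)\qquad\text{for }w\in\overline\Omega_k\setminus Z_k.
\end{equation}
By Proposition~\ref{prop:step}, we can make $f_k$ converge so fast that the entire limit $f$ has these properties for all $k$. It is bounded on the unbounded set $\bigcup\Delta_j$. Hence it is transcendental and bounded on $E$.

Let $X\subset J(f)$ be a compact invariant expanding set, and take $k$ with $X\subset\Omega_k$. Then $X$ misses $\overline Z_k$. Otherwise some disc of $Z_k$ would meet $X$ and have all its forward images in $\Omega_k$, contradicting $X\subset J(f)$. Cover $X$ by finitely many small discs $D(w_i,\varepsilon)$ with $w_i\in X$. For each $n$, the set $X$ is covered by the images of these discs under the branches of $f^{-n}$ along orbits in $X$. These branches contract uniformly and have bounded distortion, and all intermediate images lie in $\Omega_k\setminus Z_k$. Iterating \eqref{eq:super}, we see that the sum of the diameters of the images is at most $C\sum_i\rho_k(w_i)$, independently of $n$. So $X$ has finite one-dimensional Hausdorff measure, and $\hd J(f)\le1$.
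\end{proof}

\end{document}
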